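\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{A 6-flow theorem for signed graphs\\ whose underlying graph has a 4-flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every flow-admissible signed graph whose underlying graph has a nowhere-zero $4$-flow has a nowhere-zero $6$-flow. The number $6$ is best possible. In particular, Bouchet's conjecture holds for signed graphs that are bridgeless and planar, hamiltonian, or cubic and $3$-edge-colorable. The best previous bound for these classes was $8$. It was obtained by Luo, M\'a\v cajov\'a, \v Skoviera, and Zhang, and was recently extended to all flow-admissible signed graphs by Echeverr\'ia and Henderschedt.
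\end{abstract}

\section{Introduction}
Tutte \cite{Tutte54} studied nowhere-zero flows as the duals of colorings of plane graphs. On a nonorientable surface the same duality leads to flows on signed graphs, whose theory was developed by Bouchet \cite{Bouchet}.

Bouchet conjectured in 1983 that a signed graph with a nowhere-zero integer flow always has a nowhere-zero $6$-flow, and he proved the bound $216$. This was lowered to $30$ by Z\'yka \cite{Zyka}, to $11$ by DeVos et al.\ \cite{DLLLZZ}, and to $9$ by Han et al.\ \cite{HLLZ}. The current record is $8$. It was reached by DeVos, Nurse, and \v S\'amal \cite{DNS} for $3$-edge-connected signed graphs, and by Echeverr\'ia and Henderschedt \cite{EH} in general.

The conjecture itself is known for several families. These include series-parallel signed graphs \cite{KR}, signed graphs without long barbells \cite{LLSSZ}, cyclically $5$-edge-connected cubic signed graphs \cite{Nurse}, and signed graphs having a connected spanning eulerian subgraph with an even number of negative edges \cite{WSZ}.

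This paper starts from the following theorem, which strengthened results of Li et al.\ \cite{LLLZZ}.

\begin{theorem}{\rm (Luo, M\'a\v cajov\'a, \v Skoviera, and Zhang \cite{LMSZ})}\label{Th:8}
A flow-admissible signed graph has a nowhere-zero $8$-flow whenever its underlying graph has a nowhere-zero $4$-flow.
\end{theorem}

We replace $8$ by the conjectured value.

\begin{theorem}\label{Th:main}
A flow-admissible signed graph has a nowhere-zero $6$-flow whenever its underlying graph has a nowhere-zero $4$-flow.
\end{theorem}

Each class below consists of graphs with a nowhere-zero $4$-flow. For the second class this is the $4$-color theorem.

\begin{corollary}\label{Cor}
Bouchet's conjecture holds for every signed graph $(G,\sigma)$ such that
\begin{itemize}
\item[\rm (1)] $G$ is cubic and $3$-edge-colorable,
\item[\rm (2)] $G$ is planar and bridgeless, or
\item[\rm (3)] $G$ is hamiltonian or, more generally, has a connected spanning eulerian subgraph.
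\end{itemize}
\end{corollary}

An example of Schubert and Steffen \cite{SS}, which belongs to all three classes, shows that $6$ cannot be lowered. Take an odd number $n\ge3$ of unbalanced circuits of length $2$ and join them cyclically by $n$ further edges. If the edges of one of these circuits carry $a$ and $b$, then the two adjacent joining edges carry $|a+b|$ and $|a-b|$ in absolute value. These two numbers are different and have the same parity. As $n$ is odd, the joining edges carry at least three absolute values of the same parity, so one of them is at least $5$. The values $1,3,5$ do give a nowhere-zero flow.

Our proof depends on edge-colorings, and it does not settle the conjecture for graphs without a nowhere-zero $4$-flow. From \cite{LLLZZ,LMSZ} we take the reduction to cubic graphs and the use of color swaps to control the parity of negative edges. The main new tool is Lemma~\ref{Le:first}. We combine it with a form of the conversion of $\Z_2$-flows into $3$-flows due to Cheng et al.\ \cite{CLLZ}, and with a packing of two forests in the spirit of Jaeger \cite{Jaeger}.

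\section{Terminology and notation}
All graphs are finite, and loops and parallel edges are allowed. For $U\subseteq V(G)$, we write $\delta(U)$ for the set of edges with exactly one end in $U$. A \emph{circuit} is a connected $2$-regular graph.

A \emph{signed graph} is a pair $(G,\sigma)$ with $\sigma\colon E(G)\to\{+1,-1\}$. For a subgraph $H$, let $\sigma(H)$ be the product of the signs of its edges. A circuit $C$ is \emph{balanced} if $\sigma(C)=1$ and \emph{unbalanced} otherwise. A signed graph is \emph{balanced} if all its circuits are.

Each edge $e$ consists of two half-edges $h$ and $h'$, and we write $e=e_h$. An \emph{orientation} $\tau$ gives each half-edge a value $\pm1$ so that $\tau(h)\tau(h')=-\sigma(e)$. Here $\tau(h)=1$ means that $h$ points away from its vertex.

\begin{definition}
{\rm Fix an orientation $\tau$ of $(G,\sigma)$. An \emph{assignment} is a mapping $f\colon E(G)\to\Z$. Its \emph{boundary} at a vertex $v$ is
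\[
\partial f(v)=\sum_{h\text{ at }v}\tau(h)f(e_h).
\]
\begin{itemize}
\item[(1)] $f$ is a \emph{flow} if $\partial f=0$. It is a \emph{nowhere-zero $k$-flow} if, in addition, $1\le|f(e)|\le k-1$ for every edge $e$.
\item[(2)] $(G,\sigma)$ is \emph{flow-admissible} if it has a nowhere-zero $k$-flow for some $k$.
\item[(3)] $f$ has \emph{value $c$ on} a subgraph $H$ if $|f(e)|=c$ on $E(H)$ and $f(e)=0$ elsewhere.
\end{itemize}}
\end{definition}

Reversing both halves of an edge $e$ and negating $f(e)$ preserves the boundary, so the choice of $\tau$ is immaterial. \emph{Switching} at $v$ reverses all half-edges at $v$ and changes the signs of the non-loop edges at $v$. It preserves the sign of every circuit and only negates $\partial f(v)$. A balanced subgraph can be made all-positive by switching. A signed graph with exactly one negative edge $e$ is not flow-admissible, because $\sum_v\partial f(v)=\pm2f(e)$.

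Let $G$ be a cubic graph with a $3$-edge-coloring whose color classes are $R$, $B$, and $Y$. We write $RB$ for the $2$-factor $R\cup B$, and similarly for the other pairs. The circuits of $RB$ are called \emph{rings}, and those of $RY$ are called \emph{tours}. To \emph{swap} a tour $D$ is to interchange the colors $R$ and $Y$ on $D$. This leaves the tours unchanged and replaces $RB$ by $RB\bigtriangleup E(D)$. In particular, swapping an unbalanced tour changes the parity of the number of unbalanced rings.

\section{Lemmas}
All our flows are assembled from the following assignments.

\begin{lemma}\label{Le:basic}
Let $(G,\sigma)$ be a signed graph.
\begin{itemize}
\item[\rm (1)] If $P$ is a path with distinct ends $u$ and $v$, then there is an assignment $f$ of value $1$ on $P$ such that $\partial f(u)=1$, $\partial f(v)=-\sigma(P)$, and $\partial f=0$ elsewhere.
\item[\rm (2)] If $C$ is a circuit and $X\subseteq V(C)$ satisfies $(-1)^{|X|}=\sigma(C)$, then there is an assignment of value $1$ on $C$ whose boundary is $\pm2$ on $X$ and $0$ elsewhere.
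\end{itemize}
\end{lemma}

\begin{proof}
The contributions of an edge $e$ to the boundary at its two ends differ by the factor $-\sigma(e)$. Walk along $P$ or $C$, and choose the value of each new edge so that its contribution at the current vertex is opposite to that of the previous edge. At the vertices of $X$, make the two contributions equal instead. On $C$ this rule closes up because $(-1)^{|X|}\sigma(C)=1$.
\end{proof}

A \emph{piece} is an assignment whose boundary is $\pm2$ at one or two vertices, its \emph{terminals}, and $0$ elsewhere. A piece with two terminals is \emph{negative} if its boundary takes the same value at both. For example, Lemma~\ref{Le:basic}(1) gives a piece of value $2$ on any path $P$ with distinct ends, and this piece is negative exactly when $\sigma(P)=-1$.

Consider a family of pieces in which every vertex is a terminal of at most two pieces. Call two pieces adjacent if they share a terminal. The connected components under this relation are \emph{chains}. A chain is \emph{closed} if all its pieces have two terminals and all these terminals are shared, and it is \emph{open} otherwise. An \emph{odd chain} is a closed chain with an odd number of negative pieces.

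\begin{lemma}\label{Le:chain}
The pieces of a chain $K$ can be multiplied by $\pm1$ so that their sum $f$ has the following properties.
\begin{itemize}
\item[\rm (1)] If $K$ is not an odd chain, then $\partial f$ vanishes at every shared terminal.
\item[\rm (2)] If $K$ is an odd chain, then $\partial f$ equals a prescribed number $\pm4$ at one prescribed terminal and vanishes elsewhere.
\item[\rm (3)] If $K$ has two unshared terminals, then $f$ is a piece. It is negative if and only if $K$ has an odd number of negative pieces.
\end{itemize}
\end{lemma}

\begin{proof}
Walk along $K$, starting at an end if $K$ is open and at the prescribed terminal if $K$ is odd. Choose the sign of each new piece so that it cancels the boundary of the previous one at their common terminal. The boundary at the far end of the part traversed so far changes sign exactly when we pass a negative piece. All three statements follow, after negating $f$ if necessary.
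\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{Le:first}
Let $(H,\sigma)$ be a signed graph whose edge set is the disjoint union of a $2$-factor $F$ and a matching $L$. Call the ends of the edges of $L$ \emph{marked}. Assume that
\begin{itemize}
\item[\rm (a)] a circuit of $F$ has an odd number of marked vertices if and only if it is unbalanced, and
\item[\rm (b)] every component of $H$ contains an unbalanced circuit of $F$.
\end{itemize}
Then there is a set $S$ of marked vertices, with an even number on each circuit of $F$, that has the following property. For every $\varepsilon\colon S\to\{+4,-4\}$ there is an assignment $f$ such that $|f|\in\{1,3\}$ on $F$, $|f|=2$ on $L$, $\partial f=\varepsilon$ on $S$, and $\partial f=0$ outside $S$.
\end{lemma}

\begin{proof}
Contract each circuit of $F$ to a vertex, and list the circuits as $C_1,\dots,C_t$ in order of non-increasing distance from the set of unbalanced ones. By (b), each balanced $C_i$ has a marked vertex $y_i$ whose edge in $L$ leads to a later circuit.

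We build a family of pieces. Initially it consists of one piece of value $2$ on each edge of $L$. We then add pieces on $C_1,\dots,C_t$, one circuit at a time.

Suppose that $C_i$ is the next circuit. List its marked vertices in cyclic order as $x_1,\dots,x_s$ if $C_i$ is unbalanced, and as $x_1,\dots,x_s,y_i$ if it is balanced. By (a), $s$ is odd. For $1\le r<s$, let $A_r$ be a piece of value $2$ on the path of $C_i$ that runs from $x_r$ to $x_{r+1}$ in this cyclic order. For odd $j\le s$, Lemma~\ref{Le:basic}(2) gives a piece $Z_j$ of value $1$ on $C_i$ whose terminal set is $\{x_j\}$ if $C_i$ is unbalanced and $\{x_j,y_i\}$ if $C_i$ is balanced. Put
\[
\mathcal P_j=\{A_r: r<j,\ r\text{ odd}\}\cup\{Z_j\}\cup\{A_r: r>j,\ r\text{ even}\}.
\]
Each marked vertex of $C_i$ is a terminal of exactly one piece of $\mathcal P_j$.

Suppose that $\mathcal P_j$ is added to the current family. Then the chain containing $Z_j$ is open. Indeed, either $Z_j$ has only one terminal, or it is adjacent to the piece on the edge of $L$ at $y_i$, whose other terminal is not yet shared. Let $\mu_j$ be the number of odd chains that contain a piece of $\mathcal P_j$.

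We claim that some $\mu_j$ is even. We may assume that $\mu_1$ is odd. Let $K$ be one of the chains counted by $\mu_1$, and let $j$ be the least odd number with $A_{j+1}\in K$. All pieces of $K$ on $C_i$ belong to $\mathcal P_j$, so $K$ is also counted by $\mu_j$. Now $\mathcal P_{j+2}$ arises from $\mathcal P_j$ by replacing $Z_j$ and $A_{j+1}$ with $A_j$ and $Z_{j+2}$. This destroys $K$ but no other closed chain. It creates no closed chain either, because what remains of $K$ runs from $x_{j+1}$ to $x_{j+2}$ and thus places $A_j$ in the open chain of $Z_{j+2}$. Hence $\mu_{j+2}=\mu_j-1$, and the claim follows.

Add a set $\mathcal P_j$ with $\mu_j$ even to the family. For each chain counted by $\mu_j$, put one of its terminals on $C_i$ into $S$. Closed chains are not affected by later steps.

At the end, every marked vertex is a terminal of exactly two pieces. The set $S$ contains exactly one terminal of each odd chain, and it has an even number of vertices on each circuit. By Lemma~\ref{Le:chain}, we can choose the signs of the pieces so that their sum $f$ has the required boundary. Clearly $|f|=2$ on $L$. An edge of $F$ receives $\pm1$ from one piece $Z_j$ and $\pm2$ from at most one piece $A_r$, so $|f|\in\{1,3\}$ on $F$.
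\end{proof}

To secure condition (b) we use the following consequence of the matroid union theorem.

\begin{lemma}\label{Le:union}
{\rm (see Schrijver \cite[Chapter 42]{Schrijver})} Two matroids on a set $E$, with rank functions $r_1$ and $r_2$, have disjoint bases if and only if every $A\subseteq E$ satisfies
\[
|E-A|\ge\bigl(r_1(E)-r_1(A)\bigr)+\bigl(r_2(E)-r_2(A)\bigr).
\]
\end{lemma}

\begin{lemma}\label{Le:forest}
Let $M$ be a connected graph with all degrees even, and let $T\subseteq V(M)$ be a nonempty set of even size. Assume that there are no two disjoint sets $X_1,X_2\subseteq V(M)-T$ with $|\delta(X_1)|=|\delta(X_2)|=2$. Then $M$ contains a forest $J$ such that $T$ is the set of vertices of odd degree in $J$ and every component of $M-E(J)$ meets $T$.
\end{lemma}

\begin{proof}
Let $M'$ be obtained from $M$ by identifying all vertices of $T$. We apply Lemma~\ref{Le:union} to the cycle matroids of $M$ and $M'$ on $E=E(M)$.

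Let $A\subseteq E$. Suppose that the graph $(V(M),A)$ has $n$ components, $t$ of which meet $T$. The right-hand side in Lemma~\ref{Le:union} is $(n-1)+(n-t)$, which is $0$ if $n=1$. Let $n\ge2$. Each component is left by a positive even number of edges of $M$. By assumption, this number is at least $4$ for all but at most one of the components avoiding $T$. Therefore
\[
|E-A|\ge\tfrac12\bigl(2t+4(n-t)-2\bigr)=(n-1)+(n-t).
\]
So there are edge-disjoint spanning trees of $M$ and of $M'$. The first contains a forest $J$ whose set of odd-degree vertices is $T$. The second connects every vertex to $T$ in $M-E(J)$.
\end{proof}

The following lemma removes a single small defect.

\begin{lemma}\label{Le:defect}
Let $(G,\sigma)$ be a connected, bridgeless, flow-admissible signed graph. Let $g$ be an assignment with $1\le|g|\le3$ on all edges, whose boundary is $\pm2$ at one vertex $v$ and $0$ elsewhere. Then $(G,\sigma)$ has a nowhere-zero $6$-flow, or there is a set $U\subseteq V(G)$ such that $G[U]$ is balanced and $|\delta(U)|=2$.
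\end{lemma}

\begin{proof}
After negating $g$ and reversing edges as needed, we may assume that $\partial g(v)=-2$ and $g>0$. We use the standard double cover of a bidirected graph. This is a digraph on $V(G)\times\{+1,-1\}$. An edge $e$ with half-edges $h$ at $u$ and $h'$ at $w$ gives two arcs of weight $g(e)$,
\[
(u,\tau(h))\to(w,-\tau(h'))\qquad\text{and}\qquad(w,\tau(h'))\to(u,-\tau(h)).
\]
The weight leaving $(u,i)$ minus the weight entering it is $i\,\partial g(u)$. The mapping $(u,i)\mapsto(u,-i)$ reverses all arcs.

Suppose that there is a directed path from $(v,1)$ to $(v,-1)$. Let $g'(e)\in\{0,1,2\}$ be the number of its arcs that come from $e$. An arc $(u,i)\to(w,j)$ contributes $i$ to $\partial g'(u)$ and $-j$ to $\partial g'(w)$. Hence $\partial g'$ is $2$ at $v$ and $0$ elsewhere, and $g+g'$ is a nowhere-zero $6$-flow.

Otherwise, let $X$ be the set of vertices reachable from $(v,1)$. It cannot contain both $(u,1)$ and $(u,-1)$, since the mirror image of a path from $(v,1)$ to $(u,-1)$ leads from $(u,1)$ to $(v,-1)$. Switching at $u$ interchanges $(u,1)$ and $(u,-1)$, so we may assume that $X=U\times\{1\}$.

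No arc leaves $X$, so the arcs entering $X$ have total weight $2$. Each edge of $\delta(U)$ gives one such arc, each negative edge of $G[U]$ gives two, and there are no others. If $G[U]$ has a negative edge, then it has exactly one and $\delta(U)=\emptyset$. Then $U=V(G)$, contrary to flow-admissibility. So $G[U]$ is all-positive and $1\le|\delta(U)|\le2$. As $G$ is bridgeless, $|\delta(U)|=2$.
\end{proof}

We finish this section with a classical fact.

\begin{lemma}\label{Le:Tutte}
{\rm (Tutte \cite{Tutte54})} A graph has a nowhere-zero $4$-flow if and only if it has a nowhere-zero $\Z_2\times\Z_2$-flow. For a cubic graph, such a $\Z_2\times\Z_2$-flow is the same as a $3$-edge-coloring.
\end{lemma}

\section{Proof of Theorem~\ref{Th:main}}
We first treat cubic graphs, beginning with a statement about one fixed coloring. A tour is called \emph{free} if it meets no unbalanced ring.

\begin{proposition}\label{Pr:even}
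Let $(G,\sigma)$ be a connected cubic signed graph with a $3$-edge-coloring in which the number of unbalanced rings is even and positive. Assume that
\begin{equation}\label{star}
\text{any two free unbalanced tours meet a common ring.}\tag{$*$}
\end{equation}
Then $(G,\sigma)$ has a nowhere-zero $6$-flow $f$ with $|f|\in\{2,4\}$ on $Y$.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$. Let $M$ be the graph obtained by contracting each ring to a vertex, so that $E(M)=Y$. Rings have even length, and hence all degrees in $M$ are even. Let $T\subseteq V(M)$ be the set of unbalanced rings.

\medskip\noindent
{\bf Case 1.} There is a set $X\subseteq V(M)-T$ with $|\delta(X)|=2$ such that the union $U$ of the vertex sets of the rings in $X$ contains no unbalanced tour.

The two edges of $\delta(U)$ lie on the same tour. Let $P$ be the path of this tour that begins and ends with these edges and has its inner vertices in $U$. The ends of $P$ are distinct because $Y$ is a matching. Delete $U$, and join the ends of $P$ by a new edge $e$ of color $Y$ and sign $\sigma(P)$.

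The unbalanced rings do not change, and the tour through $P$ keeps its sign. Condition \eqref{star} still holds because at most one unbalanced tour of $G$ meets $U$. By induction, the new signed graph has a flow $f$ as required. Transfer $f(e)$ from $e$ to the path $P$, using Lemma~\ref{Le:basic}(1). Then add a flow of value $2$ on each tour inside $U$ and a flow of value $1$ on each ring in $X$. The edges of these rings receive odd values of absolute value at most $5$, and we obtain the required flow on $(G,\sigma)$.

\medskip\noindent
{\bf Case 2.} There is no such set.

Every $X\subseteq V(M)-T$ with $|\delta(X)|=2$ now contains a free unbalanced tour. By \eqref{star}, no two such sets are disjoint. Let $J$ be the forest given by Lemma~\ref{Le:forest}, regarded as a subset of $Y$. The number of ends of edges of $J$ on a ring is odd exactly when the ring is unbalanced. Since rings have even length, the same holds for $L=Y-J$. Thus $G-J$, with $F=RB$, satisfies the assumptions of Lemma~\ref{Le:first}. Let $S$ be the set provided by that lemma. No vertex of $S$ is an end of an edge of $J$.

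On each ring $C$, apply Lemma~\ref{Le:basic}(2) to the set of those vertices of $C$ that lie in $S$ or are ends of edges of $J$. This set has the right parity because $|S\cap V(C)|$ is even. On each edge of $J$, take a piece of value $2$. As $J$ is a forest in $M$, we can choose the signs of all these assignments, working outwards from a root in each tree, so that the boundaries cancel at both ends of every edge of $J$. Their sum $f_2$ satisfies
\[
|f_2|=1\text{ on }RB,\qquad |f_2|=2\text{ on }J,\qquad f_2=0\text{ on }L,
\]
and $\partial f_2$ is $\pm2$ on $S$ and $0$ elsewhere.

By Lemma~\ref{Le:first}, there is an assignment $f_1$ with $\partial f_1=-2\,\partial f_2$ and
\[
|f_1|\in\{1,3\}\text{ on }RB,\qquad f_1=0\text{ on }J,\qquad |f_1|=2\text{ on }L.
\]
Then $f=f_1+2f_2$ is a flow. Its absolute value is $1$, $3$, or $5$ on $RB$, it is $2$ on $L$, and it is $4$ on $J$.
\end{proof}

\begin{theorem}\label{Th:cubic}
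If $G$ is cubic and $3$-edge-colorable and $(G,\sigma)$ is flow-admissible, then $(G,\sigma)$ has a nowhere-zero $6$-flow.
\end{theorem}

\begin{proof}
Let $(G,\sigma)$ be a counterexample with the fewest vertices. Then $G$ is connected, and it is bridgeless because it is $3$-edge-colorable.

\medskip\noindent
{\bf Claim.} There is no set $U$ such that $G[U]$ is balanced and $|\delta(U)|=2$.

Suppose that $U$ is such a set, with $\delta(U)=\{u_1w_1,u_2w_2\}$ and $u_1,u_2\in U$. Each bicolored $2$-factor contains an even number of these two edges, so they have the same color and four distinct ends. After switching, all edges with an end in $U$ are positive. Let $G'=(G-U)+w_1w_2$ and $G''=G[U]+u_1u_2$, with both new edges positive. These graphs are cubic and $3$-edge-colorable.

A nowhere-zero flow on $(G,\sigma)$ induces one on $G'$. By minimality, $G'$ therefore has a nowhere-zero $6$-flow. In the all-positive graph $G''$, let $\phi$ and $\phi'$ be flows of value $1$ on the two bicolored $2$-factors containing $u_1u_2$, both equal to $1$ on that edge. For
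\[
(a,b)=(2,-1),\ (3,-1),\ (2,1),\ (3,1),\ (3,2),
\]
the flow $a\phi+b\phi'$ is a nowhere-zero $6$-flow taking the value $1,2,3,4,5$, respectively, on $u_1u_2$. Up to sign, one of these matches the flow on $w_1w_2$. Together they give a nowhere-zero $6$-flow on $(G,\sigma)$. This contradiction proves the claim.

\medskip
In any $3$-edge-coloring, two color classes contain numbers of negative edges of the same parity. If we name them $R$ and $B$, the number of unbalanced rings is even. Among all colorings and namings of the colors for which this number is even, choose one for which it is as large as possible, say $k$.

\medskip\noindent
{\bf Case 1.} $k>0$.

We verify \eqref{star}. Suppose that $D$ and $D'$ are free unbalanced tours and no ring meets both. Swap $D$ and $D'$. The number of unbalanced rings is again even, and the $k$ old ones survive. Let $W$ be the union of the old rings meeting $D$. These rings are balanced and avoid $D'$. Thus $E(W)\bigtriangleup E(D)$ is a union of new rings, and it has an odd number of negative edges. One of these new rings is unbalanced, contrary to the choice of $k$. So \eqref{star} holds, and Proposition~\ref{Pr:even} gives a nowhere-zero $6$-flow.

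\medskip\noindent
{\bf Case 2.} $k=0$.

In this case,
\begin{equation}\label{two}
\parbox{0.82\textwidth}{in every $3$-edge-coloring of $G$, a bicolored $2$-factor with an even number of negative edges has only balanced circuits.}\tag{$**$}
\end{equation}
Let $\phi$ be a flow of value $1$ on $RB$, and let $D_1,\dots,D_m$ be the unbalanced tours. By \eqref{two}, $m$ is zero or odd.

\medskip\noindent
{\bf Subcase 2.1.} $m\le1$.

By Lemma~\ref{Le:basic}(2), there is an assignment $\phi'$ of value $1$ on $RY$ that is a flow if $m=0$, and whose boundary is $\pm2$ at one vertex and $0$ elsewhere if $m=1$. Put $g=2\phi+\phi'$, so that $1\le|g|\le3$ on all edges. If $m=0$, then $g$ is a nowhere-zero $4$-flow. If $m=1$, then Lemma~\ref{Le:defect} and the Claim give a nowhere-zero $6$-flow.

\medskip\noindent
{\bf Subcase 2.2.} $m\ge3$.

We first adjust the coloring. Swap $D_1$. The number of unbalanced rings becomes odd, so there is an unbalanced ring $N$. It meets every $D_i$, for otherwise it would survive the swapping of $D_i$, contrary to \eqref{two}.

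Let $P$ be a shortest path in $N$ that contains a vertex of each of $D_1,\dots,D_m$. By minimality, the ends of $P$ lie on two different unbalanced tours $D$ and $D'$, and neither of these has another vertex on $P$. In particular, the first and last edges of $P$ belong to $B$. So we may write $P=x_0x_1\cdots x_{2n+1}$, where $x_0\in V(D)$, $x_{2n+1}\in V(D')$, and $x_ix_{i+1}\in B$ exactly when $i$ is even. The other $m-2$ unbalanced tours all pass through inner vertices of $P$.

Now swap $D$. The colors on $P$ do not change, so $P$ still lies in a ring. By \eqref{two}, all rings are now balanced. Switch so that all ring edges are positive, and orient each ring as a directed circuit, with $P$ directed from $x_0$ to $x_{2n+1}$.

Consider the tours through the inner vertices of $P$, and delete from them the edges $x_1x_2,\allowbreak x_3x_4,\allowbreak\dots,x_{2n-1}x_{2n}$. They fall into paths, which we call \emph{links}. Each of $x_1,\dots,x_{2n}$ is an end of exactly one link. Take a piece of value $2$ on each link and on each edge of $P$ that belongs to $B$. Since $m-2$ is odd and all ring edges are positive, an odd number of these pieces are negative.

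The pieces form one open chain $K$, with unshared terminals $x_0$ and $x_{2n+1}$, and possibly some closed chains. Let $\mu$ be the number of odd chains, and let $\nu$ be the number of negative pieces in $K$. Then $\mu+\nu$ is odd. Let $S$ consist of one terminal of each odd chain.

Define an assignment $q$ as follows. Put $q=0$ on $Y$, and put $q=3$ on $x_{2n}x_{2n+1}$ and on all ring edges outside $P$. Going backwards along $P$ from its last edge, let $q$ alternate between $3$ and $-1$, changing exactly at the vertices of $S$. At the inner vertices of $P$, the boundary of $q$ is $\pm4$ on $S$ and $0$ otherwise.

By Lemma~\ref{Le:chain}, we can choose the signs of the pieces so that their sum $p$ satisfies $p(x_{2n}x_{2n+1})=2$ and $\partial(p+q)$ vanishes outside $\{x_0,x_{2n+1}\}$. By Lemma~\ref{Le:chain}(3) and the definition of $q$,
\[
\bigl(q(x_0x_1),\,p(x_0x_1)\bigr)=
\begin{cases}
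(3,-2)&\text{if $\mu$ is even and $\nu$ is odd,}\\
(-1,2)&\text{if $\mu$ is odd and $\nu$ is even.}
\end{cases}
\]
Hence $p+q$ equals $1$ on the first edge of $P$ and $5$ on the last. It equals $3$ on the ring edges just before and just after $P$, since these belong to $D$ and $D'$. Therefore
\[
\partial(p+q)(x_0)=1-3=-2\qquad\text{and}\qquad\partial(p+q)(x_{2n+1})=3-5=-2.
\]

By Lemma~\ref{Le:basic}(2), there is a piece of value $1$ on $D$ whose only nonzero boundary value is $2$ at $x_0$. Likewise, there is one on $D'$ with boundary $2$ at $x_{2n+1}$. Add both to $p+q$. The tours that avoid $P$ are balanced, and we also add a flow of value $2$ on each of them.

The result is a flow $f$. On $Y$ we have $|f|\in\{1,2\}$. On $P$, the value of $f$ is $3$ or $-1$ plus an element of $\{0,\pm2\}$. On every other ring edge, it is $3$ plus an element of $\{0,\pm1,\pm2\}$. Thus $f$ is a nowhere-zero $6$-flow.

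\medskip
Every case contradicts the choice of $(G,\sigma)$, and Theorem~\ref{Th:cubic} follows.
\end{proof}

It remains to pass from cubic graphs to arbitrary ones. This step is the reduction used in \cite{LMSZ}, and we include a short version of it.

\medskip\noindent
{\bf Proof of Theorem~\ref{Th:main}.} Let $(G,\sigma)$ be flow-admissible, and assume that $G$ has a nowhere-zero $4$-flow and no isolated vertices. By Lemma~\ref{Le:Tutte}, $G$ has a nowhere-zero $\Z_2\times\Z_2$-flow $\psi$.

Fix a vertex $v$, of degree $d\ge2$. Name the nonzero group elements $\alpha,\beta,\gamma$ so that they occur on $a\ge b\ge c$ half-edges at $v$, respectively. Conservation at $v$ gives $a\equiv b\equiv c\pmod2$. Order the half-edges at $v$ as $h_1,\dots,h_d$ so that their values read as follows, where exponents denote repetition:
\[
\begin{array}{ll}
\alpha^a\beta^b\gamma^c&\text{if $a,b,c$ are odd,}\\
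\alpha^a\beta^b&\text{if $c=0$,}\\
\alpha^{a-1}\beta^b\alpha\,\gamma^c&\text{if $a,b,c$ are even and positive.}
\end{array}
\]
The partial sums $s_i=\psi(e_{h_1})+\dots+\psi(e_{h_i})$ avoid an element $\omega$, namely $\gamma$ in the second case and $\beta$ in the other two. Replace $v$ by an all-positive circuit $v_1v_2\cdots v_dv_1$, attach $h_i$ to $v_i$, and give the edge $v_iv_{i+1}$ the value $s_i+\omega\ne0$, with indices modulo $d$.

Doing this at every vertex produces a cubic signed graph $(G',\sigma')$ whose underlying graph has a nowhere-zero $\Z_2\times\Z_2$-flow. By Lemma~\ref{Le:Tutte}, $G'$ is $3$-edge-colorable. A nowhere-zero integer flow on $(G,\sigma)$ extends to a flow on $(G',\sigma')$ because the new circuits are all-positive. Adding a large constant flow around each new circuit makes this extension nowhere-zero, so $(G',\sigma')$ is flow-admissible.

By Theorem~\ref{Th:cubic}, $(G',\sigma')$ has a nowhere-zero $6$-flow. Summing the conservation equations around each new circuit shows that its restriction to $E(G)$ is a nowhere-zero $6$-flow on $(G,\sigma)$.\hfill$\Box$

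\begin{thebibliography}{99}

\bibitem{Bouchet} A. Bouchet, Nowhere-zero integral flows on a bidirected graph, {\it J. Combin. Theory Ser. B} 34 (1983), 279--292.

\bibitem{CLLZ} J. Cheng, Y. Lu, R. Luo, and C.-Q. Zhang, Signed graphs: from modulo flows to integer-valued flows, arXiv:1704.08739.

\bibitem{DLLLZZ} M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang, and Z. Zhang, Flows on flow-admissible signed graphs, {\it J. Combin. Theory Ser. B} 149 (2021), 198--221.

\bibitem{DNS} M. DeVos, K. Nurse, and R. \v S\'amal, Nowhere-zero 8-flows in 3-edge-connected signed graphs, arXiv:2512.18923.

\bibitem{EH} H. Echeverr\'ia and O. Henderschedt, Every flow-admissible signed graph has a nowhere-zero 8-flow, arXiv:2612.06685.

\bibitem{HLLZ} M. Han, J. Li, R. Luo, and X. Zhou, Nowhere-zero 9-flows of signed graphs, arXiv:2611.27023.

\bibitem{Jaeger} F. Jaeger, Flows and generalized coloring theorems in graphs, {\it J. Combin. Theory Ser. B} 26 (1979), 205--216.

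\bibitem{KR} T. Kaiser and E. Rollov\'a, Nowhere-zero flows in signed series-parallel graphs, arXiv:1411.1788.

\bibitem{LLLZZ} L. Li, C. Li, R. Luo, C.-Q. Zhang, and H. Zhang, Flows of 3-edge-colorable cubic signed graphs, {\it European J. Combin.} 108 (2023), 103627.

\bibitem{LLSSZ} Y. Lu, R. Luo, M. Schubert, E. Steffen, and C.-Q. Zhang, Flows on signed graphs without long barbells, arXiv:1908.11004.

\bibitem{LMSZ} R. Luo, E. M\'a\v cajov\'a, M. \v Skoviera, and C.-Q. Zhang, An 8-flow theorem for signed graphs, arXiv:2402.12883.

\bibitem{Nurse} K. Nurse, Bouchet's conjecture for cyclically 5-edge-connected, cubic signed graphs, arXiv:2601.05692.

\bibitem{Schrijver} A. Schrijver, {\it Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

\bibitem{SS} M. Schubert and E. Steffen, Nowhere-zero flows on signed regular graphs, {\it European J. Combin.} 48 (2015), 34--47.

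\bibitem{Tutte54} W. T. Tutte, A contribution to the theory of chromatic polynomials, {\it Canad. J. Math.} 6 (1954), 80--91.

\bibitem{WSZ} C. Wen, Q. Sun, and C. Zhang, Nowhere-zero flows on signed supereulerian graphs, arXiv:2510.08192.

\bibitem{Zyka} O. Z\'yka, Nowhere-zero 30-flow on bidirected graphs, KAM Series 87-26, Charles University, Prague, 1987.

\end{thebibliography}

\end{document}
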